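\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\newtheorem{remas}[Theo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{|\mathrm{D}|}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ra}{\mathcal{R}_\alpha}
\newcommand{\dv}{\operatorname{div}}


\begin{document}

\title[The logarithmically critical Boussinesq system]
{An elementary proof of global well-posedness for the logarithmically critical Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hmidi's global well-posedness theorem for the planar Euler--Boussinesq system with thermal dissipation $\DD\log^{-\alpha}(\lambda+\DD)$ and data of critical regularity. The starting point is a pointwise lower bound for the L\'evy kernel of the dissipation. It yields the maximum principle and the generalized Bernstein inequality in every dimension, together with a nonlinear coercivity estimate. The vorticity is then bounded by an energy inequality, and no paradifferential calculus is needed. The argument covers $\alpha\in[0,1]$, whereas the original range was $[0,\frac12]$.
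\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

We begin with the linear equation
\begin{equation}\label{td}
\partial_t\theta+v\cdot\nabla\theta+\kappa\LL\theta=0,\qquad \dv v=0,\qquad \theta_{|t=0}=\theta_0
\end{equation}
on $\RR_+\times\RR^d$, where $\kappa\ge0$ and
$$
\LL=\phi(\DD),\qquad \phi(r)=\frac{r^\beta}{\log^\alpha(\lambda+r)}.
$$
Our standing hypothesis on the parameters is
\begin{equation}\label{H}
0<\beta\le1,\qquad \alpha\ge0,\qquad \lambda\ge e^{\frac{1+\alpha}{\beta}}.\tag{H}
\end{equation}
For $\alpha=0$, the Lebesgue norms of $\theta$ are nonincreasing by a result of A.~C\'ordoba and D.~C\'ordoba \cite{CC}. Hmidi \cite{H} extended this to $\alpha\geq0$ when $d\in\{2,3\}$ and $\lambda\ge e^{(3+2\alpha)/\beta}$. Our first statement contains his result.

\begin{Theo}\label{thmax}
Assume \eqref{H}, and let $d\ge1$ and $p\in[1,\infty]$. Then $\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}$ for every smooth solution of \eqref{td}.
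\end{Theo}

\begin{Rema}
The smoothness that we use is specified in Proposition \ref{pmax}. Dong and Li \cite{DL} treat all $\beta\in[0,2]$ and $\lambda>1$, with an additional factor $e^{Ct}$ on the right.
\end{Rema}

To prove the theorem we show that $\phi$ is a Bernstein function. Bochner's subordination \cite{SSV} then represents $\LL$ by a positive L\'evy kernel; see \cite{AR} for a general $L^p$ theory of dissipations given by Bernstein functions. The same computation bounds the kernel from below, and the next result is an immediate consequence. The dyadic blocks $\Delta_j$ are defined in Section \ref{prel}.

\begin{Theo}\label{thbern}
Assume \eqref{H} and let $d\ge1$. There is $C=C(d,\alpha,\beta,\lambda)$ such that, for $p\in(1,\infty)$, $j\ge0$ and real-valued $f\in\mathcal S(\RR^d)$,
$$
2^{j\beta}(1+j)^{-\alpha}\|\Delta_jf\|_{L^p}^p\le C\int_{\RR^d}(\LL\Delta_jf)\,|\Delta_jf|^{p-2}\Delta_jf\,dx.
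$$
\end{Theo}

This was proved in \cite{H} for $d\le3$ and $\lambda\ge e^{(3+2\alpha)/\beta}$, with a constant depending on $p$. For $\alpha=0$ see \cite{CMZ,Li}. The idea of modifying the operator at low frequencies without losing positivity is due to Li \cite{Li}. He applies it to the semigroup, and we apply it to the L\'evy kernel.

Our main subject is the system
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+\nabla\pi=\theta e_2,\qquad (t,x)\in\RR_+\times\RR^2,\\[2pt]
\partial_t\theta+v\cdot\nabla\theta+\frac{\DD}{\log^\alpha(\lambda+\DD)}\theta=0,\\[2pt]
\dv v=0,\qquad (v,\theta)_{|t=0}=(v_0,\theta_0).
\end{array}\right.
\end{equation}
Its vorticity $\omega=\partial_1v^2-\partial_2v^1$ obeys
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega=\partial_1\theta,
\end{equation}
so the dissipation has to compensate for a full derivative of $\theta$. Global well-posedness was obtained by Chae \cite{Cha} for the dissipation $-\Delta$, by Hmidi and Zerguine \cite{HZ} for $\DD^\beta$ with $1<\beta<2$, and by Hmidi, Keraani and Rousset \cite{HKR} for $\DD$. The last paper introduced, for $\alpha=0$, the unknown $\omega+\Ra\theta$, where
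$$
\Ra=\partial_1\DD^{-1}\log^\alpha(\lambda+\DD).
$$
Hmidi \cite{H} carried this method to $\alpha\le\frac12$. For $\alpha=0$, Ye \cite{Ye1} later found another route to global regularity, which couples $\|\nabla\theta\|_{L^2}^2$ with $\|\omega\|_{L^3}^3$. It is recalled in \cite{Ye2}, where the commutator $[\mathcal R_0,v\cdot\nabla]$ is also bounded by means of an endpoint Kato--Ponce inequality.

Following \cite{H}, let $\mathcal X_p$ be the space with norm
$$
\|u\|_{\mathcal X_p}=\|u\|_{B^0_{\infty,1}\cap L^p}+\|\Ra u\|_{B^0_{\infty,1}\cap L^p}.
$$
The global well-posedness theorem of \cite{H} is the case $\alpha\le\frac12$, $\lambda\ge e^4$ of our main result.

\begin{Theo}\label{main}
Let $\alpha\in[0,1]$, $\lambda\ge e^{1+\alpha}$ and $p\in(2,\infty)$. For every divergence free $v_0\in B^1_{\infty,1}\cap\dot W^{1,p}$ and every $\theta_0\in\mathcal X_p$, the system \eqref{B} has exactly one global solution such that
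$$
v\in L^\infty_{\rm loc}(\RR_+;B^1_{\infty,1}\cap\dot W^{1,p}),\qquad
\theta\in L^\infty_{\rm loc}(\RR_+;\mathcal X_p)\cap\widetilde L^1_{\rm loc}(\RR_+;B^{1,-\alpha}_{p,\infty}).
$$
\end{Theo}

In \cite{H} the global bound is drawn from the equation for $\omega+\Ra\theta$. Every logarithm in the estimate of $[\Ra,v\cdot\nabla]\theta$ then matters, and this is why paradifferential calculus is used there. We draw the global bound from \eqref{vort} itself. For $m\ge6$, the dissipation in the $L^m$ estimate of $\nabla\theta$ controls
$$
\|\nabla\theta\|_{L^{m+1}}^{m+1}\big/\log^\alpha(e+\|\nabla\theta\|_{L^m}).
$$
Combining $\|\nabla\theta\|_{L^m}^m$ with $\|\omega\|_{L^{m+1}}^{m+1}$, we reach an inequality $E'\le CE\log E$. This pairing extends Ye's, which corresponds to $m=2$, and the coercivity estimate is a variant of the nonlinear lower bounds of Constantin and Vicol \cite{CV}. The unknown $\omega+\Ra\theta$ serves only to accommodate the rough data. For that purpose a crude commutator estimate, which loses half a derivative, is enough.

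\begin{remas}
\begin{enumerate}
\item As in \cite{H}, the pressure is given by $\nabla\pi=\nabla\Delta^{-1}\dv(\theta e_2-v\cdot\nabla v)$. Thus the first equation of \eqref{B} means
\begin{equation}\label{leray}
\partial_tv=\PP(\theta e_2-v\cdot\nabla v),
\end{equation}
where $\PP$ is the Leray projector on $L^p$. Such a convention is needed to exclude the solutions $v=a(t)$, $\pi=-a'(t)\cdot x$, $\theta=0$.
\item The tools taken from the literature are the textbook facts listed in Section \ref{facts}. We do not use Askey's criterion, the Stroock--Varopoulos inequality, composition theorems in Besov spaces, Bony's decomposition or the embedding $B^0_{p,2}\hookrightarrow L^p$, all of which enter \cite{H}. We do not use an endpoint commutator theorem either.
\end{enumerate}
\end{remas}

\section{Notations and preliminaries}\label{prel}

\subsection{Notations}
Functions are real-valued. We write $\|\cdot\|_a$ for the norm of $L^a$, and $L^b_tX$ for $L^b(0,t;X)$. The constant implied in $A\lesssim B$ depends only on $d,\alpha,\beta,\lambda$ and the Lebesgue exponents. We set $H^\infty=\bigcap_kH^k$, $\dot W^{1,p}=\{u:\nabla u\in L^p\}$ and
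$$
\delta_yf(x)=f(x-y)-f(x),\qquad [f]_{1/2}=\sup_{y\ne0}|y|^{-1/2}\|\delta_yf\|_\infty .
$$
If $\dv v=0$ and $\theta$ is merely bounded, $v\cdot\nabla\theta$ stands for $\dv(v\theta)$.

\subsection{Functional spaces}
Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. For \emph{every} $j\in\ZZ$ put $S_j=\chi(2^{-j}\mathrm D)$ and $\Delta_j=S_{j+1}-S_j$. The norms in Theorem \ref{main} are
\begin{align*}
\|u\|_{B^s_{\infty,1}}&=\|S_0u\|_\infty+\sum_{j\ge0}2^{js}\|\Delta_ju\|_\infty,\\
\|u\|_{\widetilde L^1_tB^{1,-\alpha}_{p,\infty}}&=\|S_0u\|_{L^1_tL^p}+\sup_{j\ge0}2^j(1+j)^{-\alpha}\|\Delta_ju\|_{L^1_tL^p}.
\end{align*}

\subsection{Classical facts}\label{facts}
We use the usual Bernstein inequalities for $S_j$ and $\Delta_j$, and the following facts on $\RR^2$; see \cite{BCD,MB}.

\begin{itemize}
\item Morrey's inequality: $\|\delta_yv\|_\infty\lesssim|y|^{1-2/q}\|\nabla v\|_q$ for $2<q\le\infty$. For such $q$ one also has $W^{1,q}\hookrightarrow B^0_{\infty,1}\hookrightarrow L^\infty$.
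\item Mikhlin's theorem. For $1<q<\infty$ it shows that $\PP$ is bounded on $L^q$, that $\|\nabla v\|_q\lesssim\|\omega\|_q$ for divergence free $v\in H^\infty$, and that $\Ra$ maps $W^{k+1,q}$ to $W^{k,q}$ for $k\in\ZZ$.
\item Local existence by the energy method. For data in $H^\infty$, \eqref{B} has a solution in $C^1([0,T^*);H^\infty)$, and $T^*<\infty$ forces $\int_0^{T^*}(\|\nabla v\|_\infty+\|\nabla\theta\|_\infty)\,dt=\infty$. The proof without dissipation (\cite{CN}, \cite[Chapter 3]{MB}) applies unchanged, because $\LL$ commutes with derivatives and mollifiers and is nonnegative on $L^2$.
\end{itemize}

We also need Vishik's estimate \cite{V} for the transport equation, whose proof we recall.

\begin{lem}\label{vishik}
Let $v,u,f\in C([0,t];H^\infty)$ satisfy $\dv v=0$ and $\partial_tu+v\cdot\nabla u=f$. With $V=\|\nabla v\|_{L^1_tL^\infty}$,
$$
\|u(t)\|_{B^0_{\infty,1}}\lesssim(1+V)\big(\|u(0)\|_{B^0_{\infty,1}}+\|f\|_{L^1_tB^0_{\infty,1}}\big).
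$$
\end{lem}

\begin{proof}
By Duhamel's formula it suffices to show that $\|g\circ X\|_{B^0_{\infty,1}}\lesssim(1+V)\|g\|_{B^0_{\infty,1}}$ for a measure preserving diffeomorphism $X$ with $\|DX^{\pm1}\|_\infty\le e^V$. Put $P_{-1}=S_0$, $P_j=\Delta_j$ for $j\ge0$, and $g_k=P_kg$. We claim that
$$
\|P_j(g_k\circ X)\|_\infty\lesssim\min(1,2^{-|j-k|}e^V)\|g_k\|_\infty .
$$
The bound by $\|g_k\|_\infty$ is clear. For $j>k$, use $\|\nabla(g_k\circ X)\|_\infty\lesssim2^ke^V\|g_k\|_\infty$. For $j<k$, write $g_k=\dv F$ with $\|F\|_\infty\lesssim2^{-k}\|g_k\|_\infty$, so that $g_k\circ X=\dv\big((DX)^{-1}(F\circ X)\big)$. This proves the claim, and it remains to sum over $j$ and $k$.
\end{proof}

\section{Maximum principle}

\subsection{The L\'evy kernel}
We first check that $\phi$ is a Bernstein function. As in \cite{DL}, we write the logarithmic factor as a superposition of powers.

\begin{lem}\label{lbern}
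Under \eqref{H} there is a positive measure $\nu$ on $[0,\infty)$ such that $\phi'(r)=\int e^{-sr}d\nu(s)$ for all $r>0$.
\end{lem}

\begin{proof}
Recall Euler's formula
\begin{equation}\label{euler}
x^{-\tau}=\frac1{\Gamma(\tau)}\int_0^\infty s^{\tau-1}e^{-sx}ds,\qquad x,\tau>0.
\end{equation}
Laplace transforms of positive measures are stable under products, and they include the positive constants and $r^{\beta-1}$. So it is enough to treat $r^{1-\beta}\phi'(r)$ when $\alpha>0$. Put $x=\lambda+r$. By \eqref{euler}, $\Gamma(\alpha)\log^{-\alpha}x=\int_0^\infty\tau^{\alpha-1}x^{-\tau}d\tau$. Differentiating, and using \eqref{euler} again, we find
\begin{align*}
\Gamma(\alpha)\,r^{1-\beta}\phi'(r)
&=\int_0^\infty\tau^{\alpha-1}\big((\beta-\tau)x^{-\tau}+\lambda\tau x^{-\tau-1}\big)d\tau\\
&=\int_0^\infty e^{-s(\lambda+r)}\Big(\int_0^\infty(\beta+\lambda s-\tau)\,w_s(\tau)\,d\tau\Big)\frac{ds}s,
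\end{align*}
where $w_s(\tau)=\tau^\alpha s^\tau/\Gamma(\tau+1)$. The integrals converge absolutely since $x>1$.

Fix $s$, let $\langle\cdot\rangle$ denote the average with respect to $w_s(\tau)d\tau$, and set $\mu=\langle\tau\rangle$. We have to show that $\mu\le\beta+\lambda s$. By convexity of $\log\Gamma$,
$$
(\log\Gamma)'(\tau+1)\ge\log\Gamma(\tau+1)-\log\Gamma(\tau)=\log\tau .
$$
The identity $\int_0^\infty(\tau w_s)'d\tau=0$ and Jensen's inequality therefore give
$$
1+\alpha=\big\langle\tau(\log\Gamma)'(\tau+1)-\tau\log s\big\rangle\ge\Big\langle\tau\log\frac\tau s\Big\rangle\ge\mu\log\frac\mu s .
$$
If $\mu>\beta+\lambda s$, the right side exceeds $\beta\log\lambda$, which contradicts \eqref{H}.
\end{proof}

Call $J$ a \emph{L\'evy kernel} if it is even, nonnegative, and $\int\min(1,|y|^2)J(y)dy$ is finite. We associate with it the operator
$$
\LL_Jf(x)=\frac12\int_{\RR^d}\big(2f(x)-f(x+y)-f(x-y)\big)J(y)\,dy,
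$$
which satisfies
\begin{equation}\label{LJ}
\|\LL_Jf\|_a\lesssim\|f\|_{W^{2,a}}\int\min(1,|y|^2)J(y)\,dy,\qquad 1\le a\le\infty .
\end{equation}
Fix an even $\rho\in\mathcal S(\RR^d)$ with $\rho\ge0$, $\int\rho=1$ and $\widehat\rho$ supported in $\{|\xi|\le\frac12\}$. One may take the normalized square of a radial Schwartz function with spectrum in $\{|\xi|\le\frac14\}$. Put $\rho_R(y)=R^d\rho(Ry)$.

\begin{prop}\label{pker}
Under \eqref{H} we have $\LL=\LL_K$ for a L\'evy kernel $K$, and there is $c_1>0$ such that
\begin{equation}\label{low}
K(y)\ge c_1\phi(R)\rho_R(y)\qquad\text{for all }R>0,\ y\neq0.
\end{equation}
Consequently $J_R=K-c_1\phi(R)\rho_R$ is a L\'evy kernel, and
\begin{equation}\label{split}
\LL f=\LL_{J_R}f+c_1\phi(R)f\qquad\text{whenever }\rho_R*f=0.
\end{equation}
\end{prop}

\begin{proof}
The Poisson kernel $c_ds(s^2+|y|^2)^{-(d+1)/2}$ has Fourier transform $e^{-s|\xi|}$. Hence
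$$
c_d\int_{\RR^d}\frac{1-\cos(y\cdot\xi)}{(s^2+|y|^2)^{(d+1)/2}}\,dy=\int_0^{|\xi|}e^{-sr}dr
$$
for $s>0$, and also for $s=0$ by monotone convergence. Integrating against $\nu$ gives
$$
\phi(|\xi|)=\int\big(1-\cos(y\cdot\xi)\big)K(y)\,dy,\qquad K(y):=c_d\int\frac{d\nu(s)}{(s^2+|y|^2)^{(d+1)/2}} .
$$
Averaging over $|\xi|\le1$ shows that $K$ is a L\'evy kernel, and so $\LL=\LL_K$.

By \eqref{H},
$$
\frac{r\phi'(r)}{\phi(r)}=\beta-\frac{\alpha r}{(\lambda+r)\log(\lambda+r)}\in\Big[\frac\beta{1+\alpha},1\Big].
$$
In particular $\phi(\sigma R)\ge\min(1,\sigma)\phi(R)$ for $\sigma>0$. Since $(1+u^2)^{-(d+1)/2}\gtrsim e^{-u}$ for $u\ge0$, we get
$$
K(y)\gtrsim\frac{\phi'(1/|y|)}{|y|^{d+1}}\gtrsim\frac{\phi(1/|y|)}{|y|^{d}}\ge\phi(R)R^d\min\big(|Ry|^{-d},|Ry|^{-d-1}\big).
$$
This implies \eqref{low}. Finally, \eqref{split} follows from $\LL_{\rho_R}f=f-\rho_R*f$.
\end{proof}

\subsection{Lebesgue estimates}
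Theorem \ref{thmax} is the case $J=\kappa K$, $b=0$, $f=0$ of the next statement.

\begin{prop}\label{pmax}
Let $J$ be a L\'evy kernel, $b\ge0$ and $a\in[1,\infty]$. Let $v$ be locally bounded and divergence free, with $\nabla v\in L^1_TL^\infty$. If $u\in L^\infty_TW^{2,a}$ solves
$$
\partial_tu+v\cdot\nabla u+\LL_Ju+bu=f\in L^1_TL^a,
$$
then
$$
\|u(t)\|_a\le e^{-bt}\|u(0)\|_a+\int_0^te^{-b(t-\tau)}\|f(\tau)\|_a\,d\tau .
$$
\end{prop}

\begin{proof}
Suppose first that $\Lambda=\int J$ is finite, so that $\LL_Ju=\Lambda u-J*u$. We integrate along the flow of $v$, which preserves Lebesgue measure. The function $z(t)=e^{(\Lambda+b)t}\|u(t)\|_a$ then satisfies
$$
z(t)\le z(0)+\int_0^t\big(\Lambda z(\tau)+e^{(\Lambda+b)\tau}\|f(\tau)\|_a\big)d\tau,
$$
and Gronwall's lemma gives the claim. In general, apply this to $J\mathbf 1_{|y|>\varepsilon}$ and move the rest of $\LL_Ju$ into the source. By \eqref{LJ}, this extra source tends to $0$ in $L^1_TL^a$ as $\varepsilon\to0$.
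\end{proof}

\section{Proof of Theorem \ref{thbern} and a nonlinear variant}

\subsection{Generalized Bernstein inequality}
For a L\'evy kernel $J$, $1<p<\infty$ and $f\in W^{2,p}$, a translation in $x$ gives
\begin{equation}\label{sym}
\int(\LL_Jf)|f|^{p-2}f\,dx=\frac12\iint\delta_yf\;\delta_y(|f|^{p-2}f)\,J(y)\,dx\,dy\ge0 .
\end{equation}
The spectrum of $g=\Delta_jf$ lies in $\{|\xi|\ge\frac342^j\}$, so $\rho_{2^j}*g=0$. By \eqref{split} and \eqref{sym},
$$
\int(\LL g)|g|^{p-2}g\,dx\ge c_1\phi(2^j)\|g\|_p^p .
$$
Since $\phi(2^j)\gtrsim2^{j\beta}(1+j)^{-\alpha}$ for $j\geq0$, Theorem \ref{thbern} is proved.\qed

\subsection{A nonlinear lower bound}
From now on $d=2$ and $\beta=1$. When $f$ is not localized in frequency, we follow the idea of \cite{CV} and let $R$ depend on the point.

\begin{prop}\label{key}
Let $m\ge6$ and $M\ge1$. If $\theta\in H^\infty$, $\|\theta\|_\infty\le M$ and $f=\partial_i\theta$, then
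$$
\|f\|_{m+1}^{m+1}\le C\log^\alpha(e+\|f\|_m)\int(\LL f)|f|^{m-2}f\,dx,
$$
with $C=C(m,M,\alpha,\lambda)$.
\end{prop}

\begin{proof}
Put $D(x)=\int|\delta_yf(x)|^mK(y)dy$. By \eqref{sym} and the elementary inequality $(s-t)(|s|^{m-2}s-|t|^{m-2}t)\ge2^{2-m}|s-t|^m$,
$$
\int D\,dx\lesssim\int(\LL f)|f|^{m-2}f\,dx .
$$
For every $R>0$, Jensen's inequality and \eqref{low} give
$$
c_1\phi(R)\,|f(x)-\rho_R*f(x)|^m\le D(x).
$$
Integration by parts and H\"older's inequality give, with some $C_1\geq1$,
$$
|\rho_R*f(x)|\le C_1\min\big(RM,\;R^{2/m}\|f\|_m\big).
$$
Let $u=|f(x)|>0$ and $b=e+2C_1\|f\|_m$. Choose
$$
R=\frac u{2C_1M}\quad\text{if }u\le b^3,\qquad\qquad R=u^2\quad\text{if }u>b^3 .
$$
In both cases $|\rho_R*f(x)|\le u/2$; in the second this holds because $R^{2/m}\le u^{2/3}$ and $b\le u^{1/3}$. In both cases, too, $\phi(R)\ge cu/\log^\alpha b$ with $c=c(m,M,\alpha,\lambda)>0$. Thus $|f(x)|^{m+1}\le C(\log^\alpha b)D(x)$, and we integrate in $x$.
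\end{proof}

\section{Commutator estimates}

By a \emph{block of order} $j\in\ZZ$ we mean an operator $Qf=h_j*f$, where $h_j=2^{2j}h(2^j\cdot)$ and $h\in\mathcal S(\RR^2)$. Its size is $N(Q)=\int(1+|z|^2)|\nabla h(z)|dz$. Put
$$
\ell_j=\log^\alpha(\lambda+2^j),\qquad \phi_j=\phi(2^j)=2^j/\ell_j .
$$
On a fixed annulus, $\log^{\pm\alpha}(\lambda+2^j|\xi|)$ and each of its derivatives are $O(\ell_j^{\pm1})$, uniformly in $j\in\ZZ$. Rescaling the symbols and using $\LL\Ra=\partial_1$, we obtain
\begin{equation}\label{mult}
N(\Delta_j)\lesssim1,\qquad N(\Delta_j\Ra)\lesssim\ell_j,\qquad \|\Delta_j\partial_1\theta\|_\infty\lesssim\phi_j\|\Delta_j\Ra\theta\|_\infty .
\end{equation}
The operator $S_0$ is a block of order $0$.

All our commutator bounds come from one formula with two increments, of the kind used in \cite{CET}; compare also \cite{HKR}.

\begin{lem}\label{lcom}
Let $Q$ be a block of order $j$ and size $N$. Let $v\in W^{1,\infty}$ be divergence free and $\theta\in L^\infty$. For $2<q\le\infty$ and $1\le a\le\infty$,
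\begin{align}
\|[Q,v\cdot\nabla]\theta\|_q&\lesssim N\|\nabla v\|_q\min\big(\|\theta\|_\infty,\,2^{-j/2}[\theta]_{1/2}\big),\label{c1}\\
\|[Q,v\cdot\nabla]\theta\|_a&\lesssim N2^{2j/q}\|\nabla v\|_q\|\theta\|_a,\label{c2}\\
\|[Q,v\cdot\nabla]\theta\|_\infty&\lesssim N2^{2j/q-j/2}\|\nabla v\|_q[\theta]_{1/2},\label{c3}\\
\|Q(v\cdot\nabla\theta)\|_a&\lesssim N2^{j/2}\|v\|_a[\theta]_{1/2}.\label{c4}
\end{align}
\end{lem}

\begin{proof}
We have $\int\nabla h_j=0$ and, as $\dv v=0$, also $\int\nabla h_j(y)\cdot v(x-y)dy=0$. Therefore
\begin{align*}
Q(v\cdot\nabla\theta)(x)&=\int\nabla h_j(y)\cdot v(x-y)\,\delta_y\theta(x)\,dy,\\
[Q,v\cdot\nabla]\theta(x)&=\int\nabla h_j(y)\cdot\delta_yv(x)\,\delta_y\theta(x)\,dy .
\end{align*}
Moreover $\int|y|^\sigma|\nabla h_j|dy\le N2^{j(1-\sigma)}$ for $0\le\sigma\le2$. The first formula gives \eqref{c4}. The second gives \eqref{c1} by $\|\delta_yv\|_q\le|y|\|\nabla v\|_q$, and it gives \eqref{c2} and \eqref{c3} by Morrey's inequality.
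\end{proof}

\begin{cor}\label{ccom}
If $v,\theta\in H^\infty$, $\dv v=0$ and $2<q<\infty$, then
$$
\|[\Ra,v\cdot\nabla]\theta\|_q\lesssim\|\nabla v\|_q\big([\theta]_{1/2}+\|\theta\|_q\big).
$$
\end{cor}

\begin{proof}
Write $\Ra=\sum_{j\in\ZZ}\Delta_j\Ra$. Use \eqref{c1} for $j\ge0$, and \eqref{c2} with $a=q$ for $j<0$. Both $\sum_{j\ge0}\ell_j2^{-j/2}$ and $\sum_{j<0}\ell_j2^{2j/q}$ converge.
\end{proof}

\section{Smoothing effects}

In this section $v\in L^\infty_TW^{1,\infty}$ is divergence free, $2<p<\infty$, and $\theta\in L^\infty_T(L^p\cap L^\infty)$ is a distributional solution of
$$
\partial_t\theta+v\cdot\nabla\theta+\LL\theta=f,\qquad\theta_{|t=0}=\theta_0 .
$$

\begin{prop}\label{psm}
Let $j\ge0$, $Q\in\{\Delta_j,\Delta_j\Ra\}$ and $a\in[p,\infty]$. Suppose that $F=Qf-[Q,v\cdot\nabla]\theta$ belongs to $L^1_TL^a$. Then for $0\le s\le t\le T$,
\begin{align}
\|Q\theta(t)\|_a&\le\|Q\theta_0\|_a+\|F\|_{L^1_tL^a},\label{s1}\\
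c_1\phi_j\int_s^t\|Q\theta(\tau)\|_a\,d\tau&\le e^{-c_1\phi_js}\|Q\theta_0\|_a+\|F\|_{L^1_tL^a}.\label{s2}
\end{align}
The bound \eqref{s1} also holds for $Q=S_0$.
\end{prop}

\begin{proof}
The function $u=Q\theta\in L^\infty_TW^{2,a}$ solves $\partial_tu+v\cdot\nabla u+\LL u=F$, so Proposition \ref{pmax} gives \eqref{s1}. If $Q\ne S_0$, then $\rho_{2^j}*u=0$. By \eqref{split} we may then apply Proposition \ref{pmax} with $J=J_{2^j}$ and $b=c_1\phi_j$. Integrating the result over $[s,t]$ gives \eqref{s2}.
\end{proof}

\begin{cor}\label{chol}
If $f=0$, $|\theta|\le M$ and $4<q\le\infty$, then
$$
\int_0^t[\theta]_{1/2}\,d\tau\lesssim M\big(1+t+\|\nabla v\|_{L^1_tL^q}\big).
$$
\end{cor}

\begin{proof}
Bernstein's inequality gives $[\theta]_{1/2}\lesssim\|\theta\|_\infty+\sum_{j\ge0}2^{j/2}\|\Delta_j\theta\|_\infty$. By \eqref{s2} and \eqref{c2},
$$
2^{j/2}\|\Delta_j\theta\|_{L^1_tL^\infty}\lesssim M\ell_j2^{-j/2}\big(1+2^{2j/q}\|\nabla v\|_{L^1_tL^q}\big),
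$$
which is summable over $j\ge0$ because $q>4$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first bound smooth solutions in terms of the critical norms of their data. We then prove uniqueness, and finally obtain existence by compactness.

\subsection{A priori estimates}
Let $(v,\theta)\in C^1([0,T^*);H^\infty)$ be a maximal solution of \eqref{B}. We denote by $c_0,C_0$ positive constants, and by $\Phi$ finite nondecreasing functions on all of $[0,\infty)$, which depend only on $\alpha,\lambda,p$ and an upper bound for
\begin{equation}\label{data}
\|v_0\|_\infty+\|\omega_0\|_{B^0_{\infty,1}\cap L^p}+\|\theta_0\|_{\mathcal X_p}.
\end{equation}
They may change from line to line. By Theorem \ref{thmax}, $\|\theta(t)\|_a\le C_0$ for $a\in[p,\infty]$. Set
$$
m=\max(p,6),\qquad r=m+1,\qquad Y(t)=\int_0^t\|\omega(\tau)\|_r\,d\tau .
$$

\subsubsection{Lebesgue estimates of the vorticity}

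\begin{prop}\label{pLp}
For $t<T^*$,
$$
\|\omega(t)\|_p+\|\omega(t)\|_r+\|\Ra\theta(t)\|_p+\int_0^t[\theta]_{1/2}\,d\tau\le\Phi(t).
$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a bound for $Y$.}
Corollary \ref{chol} with $q=r$ gives
\begin{equation}\label{a1}
\int_0^t[\theta]_{1/2}\,d\tau\le C_0\big(1+t+Y(t)\big).
\end{equation}
As in \cite{HKR,H}, the identity $\LL\Ra=\partial_1$ and \eqref{vort} imply
$$
(\partial_t+v\cdot\nabla+\LL)\Ra\theta=(\partial_t+v\cdot\nabla)(\omega+\Ra\theta)=-[\Ra,v\cdot\nabla]\theta .
$$
Let $q\in\{p,m,r\}$. Proposition \ref{pmax}, applied to both equations, and Corollary \ref{ccom} yield
$$
\|\omega(t)\|_q+\|\Ra\theta(t)\|_q\le C_0+C_0\int_0^t\|\omega\|_q\big(1+[\theta]_{1/2}\big)d\tau .
$$
By Gronwall's lemma and \eqref{a1},
\begin{equation}\label{a2}
\|\omega(t)\|_q+\|\Ra\theta(t)\|_q\le C_0e^{C_0(t+Y(t))}.
\end{equation}
It therefore suffices to prove that $Y\le\Phi$.

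\smallskip
\emph{Step 2: short times.}
For $q=r$, \eqref{a2} gives $Y'\le C_0e^{C_0(t+Y)}$. Since $Y(0)=0$, there is $t_0\in(0,1]$, depending only on this $C_0$, such that $Y\le1$ on $[0,t_0]\cap[0,T^*)$. We may thus assume that $T^*>t_0$. By \eqref{c1}, \eqref{a1} and \eqref{a2},
$$
\|[\Delta_j,v\cdot\nabla]\theta\|_{L^1_{t_0}L^m}\le C_02^{-j/2}.
$$
Since $\|\nabla\theta\|_m\lesssim\|\theta\|_m+\sum_{j\ge0}2^j\|\Delta_j\theta\|_m$, we deduce from \eqref{s2} that
$$
\int_{t_0/2}^{t_0}\|\nabla\theta\|_m\,d\tau\le C_0+C_0\sum_{j\ge0}\ell_j\big(e^{-c_1\phi_jt_0/2}+2^{-j/2}\big)\le C_0 .
$$
So there is $t_1\in[t_0/2,t_0]$ with $\|\nabla\theta(t_1)\|_m+\|\omega(t_1)\|_r\le C_0$.

\smallskip
\emph{Step 3: the energy inequality.}
For $t\ge t_1$ put
$$
A=\sum_{i=1}^2\|\partial_i\theta\|_m^m,\qquad G=\sum_{i=1}^2\|\partial_i\theta\|_r^r,\qquad B=\|\omega\|_r^r,\qquad \ell=\log(e+A).
$$
Multiply the equation
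\begin{equation}\label{grad}
(\partial_t+v\cdot\nabla+\LL)\partial_i\theta=-\partial_iv\cdot\nabla\theta
\end{equation}
by $|\partial_i\theta|^{m-2}\partial_i\theta$, multiply \eqref{vort} by $|\omega|^{r-2}\omega$, and integrate. We bound the dissipation from below by Proposition \ref{key}, and here we use $\alpha\le1$. With H\"older's inequality and $\|\nabla v\|_r\lesssim\|\omega\|_r$, we get
\begin{align*}
A'+2c_0\,G/\ell&\le CB^{1/r}G^{m/r}=C(\ell^mB)^{1/r}(G/\ell)^{m/r},\\
B'&\le CG^{1/r}B^{m/r}=C(G/\ell^m)^{1/r}(\ell B)^{m/r}.
\end{align*}
As $\frac1r+\frac mr=1$, Young's inequality gives, with the same $c_0$ in both places,
$$
\ell^{1-m}A'\le-c_0\,\ell^{-m}G+C_0\ell B,\qquad B'\le c_0\,\ell^{-m}G+C_0\ell B .
$$
Adding these, we see that
$$
E=e+B+\int_0^A\log^{1-m}(e+z)\,dz
$$
satisfies $E'\le C_0\ell B$. Moreover $E\ge e+A\ell^{1-m}\gtrsim(e+A)^{1/2}$, so $\ell\lesssim\log E$. Hence
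$$
E'\le C_0E\log E,\qquad E(t_1)\le C_0 .
$$
It follows that $\|\omega(t)\|_r^r\le\exp(C_0e^{C_0t})$ on $[t_1,T^*)$, and so $Y\le\Phi$.
\end{proof}

\subsubsection{Lipschitz bound of the velocity}

\begin{prop}\label{pLip}
We have $T^*=\infty$, and for all $t\ge0$,
$$
\|v(t)\|_{B^1_{\infty,1}}+\|\nabla v(t)\|_p+\|\theta(t)\|_{\mathcal X_p}+\|\theta\|_{\widetilde L^1_tB^{1,-\alpha}_{p,\infty}}\le\Phi(t).
$$
\end{prop}

\begin{proof}
Let $t<T^*$ and $j\geq0$. By \eqref{s2}, \eqref{c1} and Proposition \ref{pLp},
$$
\phi_j\|\Delta_j\theta\|_{L^1_tL^p}\lesssim\|\theta_0\|_p+\|\theta_0\|_\infty\|\omega\|_{L^1_tL^p}\le\Phi(t).
$$
This bounds the last norm in the statement. For $Q\in\{\Delta_j,\Delta_j\Ra\}$, \eqref{c3} and Proposition \ref{pLp} give
$$
\|[Q,v\cdot\nabla]\theta\|_{L^1_tL^\infty}\le\ell_j2^{2j/r-j/2}\,\Phi(t),
$$
which is summable over $j\ge0$. Summing \eqref{s1} and \eqref{s2} with $a=\infty$, and using \eqref{mult}, we get
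$$
\sum_{j\ge0}\Big(\|\Delta_j\theta(t)\|_\infty+\|\Delta_j\Ra\theta(t)\|_\infty+\|\Delta_j\partial_1\theta\|_{L^1_tL^\infty}\Big)\le\Phi(t).
$$
The low frequencies are controlled by $\|\theta\|_p$ and $\|\Ra\theta\|_p$. Thus
$$
\|\theta(t)\|_{\mathcal X_p}+\|\partial_1\theta\|_{L^1_tB^0_{\infty,1}}\le\Phi(t).
$$
Lemma \ref{vishik}, applied to \eqref{vort}, now yields
$$
\|\nabla v(t)\|_\infty\lesssim\|\omega(t)\|_p+\|\omega(t)\|_{B^0_{\infty,1}}\le\Phi(t)\Big(1+\int_0^t\|\nabla v\|_\infty\,d\tau\Big).
$$
By Gronwall's lemma, $\|\nabla v(t)\|_\infty+\|\omega(t)\|_{B^0_{\infty,1}}\le\Phi(t)$.

Next, $\|v\|_\infty\lesssim\|S_0v\|_\infty+\|\omega\|_p$, and \eqref{leray} gives
$$
\|\partial_tS_0v\|_\infty\lesssim\|\partial_tv\|_p\lesssim\|\theta\|_p+\|v\|_\infty\|\omega\|_p .
$$
Gronwall's lemma bounds $\|v\|_\infty$, and with it $\|v\|_{B^1_{\infty,1}}\lesssim\|v\|_\infty+\|\omega\|_{B^0_{\infty,1}}$.

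Finally, Proposition \ref{pmax} applied to \eqref{grad} shows that
$$
\|\nabla\theta(t)\|_\infty\lesssim\|\nabla\theta_0\|_\infty\exp\big(C\|\nabla v\|_{L^1_tL^\infty}\big).
$$
The continuation criterion of Section \ref{facts} gives $T^*=\infty$.
\end{proof}

\subsection{Uniqueness}
We prove uniqueness in the larger class
$$
v\in L^\infty_T(W^{1,\infty}\cap\dot W^{1,p}),\qquad\theta\in L^\infty_T(L^p\cap L^\infty).
$$
In this class the equations show that $v-v_0$ is Lipschitz in time, and $\theta$ weakly continuous in time, with values in $L^p$. Let $(v_1,\theta_1)$ and $(v_2,\theta_2)$ be two such solutions with the same data. Below, $C$ depends only on $T$ and their norms. By Corollary \ref{chol} with $q=\infty$, we have $\int_0^T[\theta_1]_{1/2}\,d\tau\le C$.

Put $w=v_2-v_1\in L^\infty_TW^{1,p}$ and $\vartheta=\theta_2-\theta_1$. The fields $v_2\cdot\nabla w$ and $w\cdot\nabla v_2$ lie in $L^p$ and have the same divergence, so they have the same image under $\mathrm{Id}-\PP$. Hence
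\begin{align*}
\partial_tw+v_2\cdot\nabla w&=(\mathrm{Id}-\PP)(w\cdot\nabla v_2)+\PP(\vartheta e_2-w\cdot\nabla v_1),\\
\partial_t\vartheta+v_2\cdot\nabla\vartheta+\LL\vartheta&=-w\cdot\nabla\theta_1 .
\end{align*}
Let $Z(t)=\|\vartheta\|_{L^1_tL^p}$. The $L^p$ estimate for the first equation and Gronwall's lemma give $\|w\|_{L^\infty_tL^p}\le CZ(t)$. Let $Q$ be $\Delta_j$ with $j\geq0$, or $S_0$ with $j=0$. By \eqref{c2} with $q=\infty$ and by \eqref{c4},
$$
\|[Q,v_2\cdot\nabla]\vartheta\|_{L^1_tL^p}+\|Q(w\cdot\nabla\theta_1)\|_{L^1_tL^p}\le C2^{j/2}Z(t).
$$
We apply Proposition \ref{psm} to $\vartheta$ and sum over the blocks:
$$
Z(t)\le C\Big(t+\sum_{j\ge0}2^{j/2}\min(t,\phi_j^{-1})\Big)Z(t).
$$
The bracket tends to $0$ as $t\to0$, by dominated convergence. So $\vartheta$ and $w$ vanish on an interval whose length depends only on $C$. Finitely many repetitions cover $[0,T]$.

\subsection{Existence}
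We approximate the data by compactly supported ones. Write $S_nv_0=\nabla^\perp\psi_n$ with $\psi_n(0)=0$, so that $|\psi_n(x)|\lesssim\|v_0\|_\infty|x|$. With $\chi_R=\chi(\cdot/R)$, set
$$
v_{0,n}=\nabla^\perp(\chi_R\psi_n),\qquad\theta_{0,n}=\chi_RS_n\theta_0 .
$$
These functions belong to $C_c^\infty$, we have $\|v_{0,n}\|_\infty\lesssim\|v_0\|_\infty$, and the vorticity is
$$
\omega_{0,n}=\chi_RS_n\omega_0+2\nabla\chi_R\cdot\nabla\psi_n+\psi_n\Delta\chi_R .
$$
Fix $n$ and let $R\to\infty$. The last two terms are $O(R^{2/p-1})$ in $W^{1,p}$. Since $p>2$, we can choose $R=R_n\ge n$ such that
$$
\|\omega_{0,n}-S_n\omega_0\|_{W^{1,p}}+\|\theta_{0,n}-S_n\theta_0\|_{W^{2,p}}\le1/n .
$$
Now $W^{1,p}\hookrightarrow B^0_{\infty,1}\cap L^p$ and $W^{2,p}\hookrightarrow\mathcal X_p$, and the $S_n$ are uniformly bounded on these two target spaces. So the quantity \eqref{data} is bounded uniformly in $n$. Moreover $v_{0,n}\to v_0$ locally uniformly and $\theta_{0,n}\to\theta_0$ in $L^p$.

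The corresponding solutions $(v_n,\theta_n)$ are global and satisfy Proposition \ref{pLip} with one function $\Phi$. For each $T$, the equations show that $\partial_tv_n$ is bounded in $L^\infty_TL^p$ and $\partial_t\theta_n$ in $L^\infty_TW^{-2,p}$. Interpolating with the Lipschitz bound, we see that the $v_n$ are equicontinuous on $[0,T]\times\RR^2$. By the Arzel\`a--Ascoli theorem there is a subsequence along which $v_n\to v$ locally uniformly on $\RR_+\times\RR^2$ and $\theta_n(t)\rightharpoonup\theta(t)$ in $L^p$ for every $t$.

At each time, $\nabla v_n$, $v_n\cdot\nabla v_n$, $v_n\theta_n$ and $\Ra\theta_n$ then converge weakly in $L^p$ to $\nabla v$, $v\cdot\nabla v$, $v\theta$ and $\Ra\theta$. The operators $\PP:L^p\to L^p$ and $\LL:L^p\to W^{-2,p}$ are bounded, so we can pass to the limit in the time-integrated equations. Thus $(v,\theta)$ solves \eqref{B} with data $(v_0,\theta_0)$. Each dyadic block of $v_n$, $\theta_n$ and $\Ra\theta_n$ converges pointwise, and Fatou's lemma transfers the bounds of Proposition \ref{pLip} to $(v,\theta)$. This completes the proof of Theorem \ref{main}.\qed

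\end{document}
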